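# Non-Existence of Scalar Quantum Fields on Causally Well-Behaved Spacetimes, and an Existence Theorem for the Dirac Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kay's principle of F-locality demands that a quantum field on an arbitrary spacetime obey the usual commutation relations near each point. The known obstructions to it rest on violations of causality. We show that the Klein-Gordon field is obstructed on stably causal spacetimes as well. For a generic metric in the conformal class of a punctured, topology-changing or black hole evaporation spacetime, no F-local field algebra has a state with a distributional two-point function. We also show that a causally simple or static spacetime is globally hyperbolic if and only if the Klein-Gordon equation has retarded solutions for every metric in its conformal class, and if and only if each of these metrics admits a causal, F-local commutator distribution. No boundary conditions are assumed. The Dirac field behaves differently: it has a causal, F-local quantization on every strongly causal spacetime with a spin structure.

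## 1 Introduction

On a globally hyperbolic spacetime, a linear field equation has unique advanced and retarded Green operators, and their difference fixes the commutation relations of the quantized field [7, 8, 3]. Many spacetimes of physical interest are not globally hyperbolic, among them those with naked singularities, with changes of spatial topology, or with completely evaporating black holes. One would like to know whether global hyperbolicity can always be traded for suitable boundary conditions, at least when there is no causal pathology.

For the classical Klein-Gordon field, Wald [27] showed that a sensible dynamics exists on every static spacetime, however singular. Ishibashi and Wald [17] classified the admissible prescriptions in the static case, which they regarded as a first step towards general spacetimes. Seggev [25] treated a class of stationary spacetimes. Green operators also exist on suitable open subsets of globally hyperbolic spacetimes, provided that the operator extends [3, Sec. 3.5]. In the opposite direction, solutions are known to lose regularity at Cauchy horizons, see e.g. [23]. Such results leave room for a dynamics in a larger class of functions or distributions.

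For the quantum field, Kay [19] proposed a minimal requirement, called *F-locality*: every point should have a globally hyperbolic neighbourhood in which the field algebra is the usual one. This raised the problem of determining the spacetimes on which the requirement can be met. It can be met on open subsets of globally hyperbolic spacetimes [19], and even on some spacetimes with closed timelike curves [19, 11]. It cannot be met without a time-orientation [19]. Kay, Radzikowski and Wald [22] proved that it fails at compactly generated Cauchy horizons if the two-point function is a distribution, and Fewster [10] proved that it fails generically on two-dimensional cylinders with closed timelike curves. Kay [20] remarked that the usual rules in the small might more or less enforce global hyperbolicity in the large. To our knowledge, however, no obstruction has been found on any strongly causal spacetime.

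The question has been taken up again by Janssen [18] for a class of stably causal spacetimes modelling topology change and black hole evaporation. He constructed F-local algebras and left open whether they have reasonable states. See also the discussion in [21, Sec. 10].

We shall prove three theorems. The first two concern the minimally coupled Klein-Gordon field of any mass $m\ge0$ in dimension $d\geq3$.

Theorem 5.1 applies whenever the field in a region that is not relatively compact is determined both by earlier and by later data in a compact set. This happens near a puncture, near a point of topology change, and near the endpoint of black hole evaporation. The theorem states that for a generic conformal factor there is no F-local commutator distribution at all. Thus there are stably causal spacetimes on which the field has no F-local quantization with a distributional two-point function, and Janssen's question has a negative answer for generic metrics if such a two-point function is required.

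Theorem 5.2 applies to every causally simple or static spacetime which is not globally hyperbolic. It states that for a generic conformal factor there is a test function which is not the source of any retarded distribution, and that no F-local commutator distribution obeys Einstein causality. So Wald's existence theorem does not extend from static to conformally static spacetimes. Moreover, no condition on the usual causal ladder below global hyperbolicity can guarantee the existence of a causal dynamics.

Theorem 6.1 shows that these obstructions are absent for the Dirac field, which has a causal, F-local quantization on every strongly causal spacetime with a spin structure. The reason is that the conserved form of the Dirac field is positive, so that Dirac waves cannot be amplified. For spacetimes with a smooth timelike boundary, the well-posedness of the Dirac equation was established in [13].

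The proofs of the first two theorems use a deformation of the metric. We let the conformal factor become very small in a thin layer along a small piece of spacelike hypersurface. This amplifies the normal derivative of an incident wave by an arbitrarily large factor (Lemma 3.1). The layer can be placed outside any given compact set, and the dynamics carries its effect back into a fixed compact set, where it conflicts with the finite order of a distribution. Deforming the metric in one region and transporting the consequences to another by the dynamics is a technique of Fulling, Narcowich and Wald [12], applied to commutation relations by Verch [26]. The use of propagation of singularities against F-locality is due to [22], and conformal perturbations were used in this context by Fewster, Higuchi and Kay, see [20]. The layer resembles the "time mirrors" of wave physics [2].

The paper is arranged as follows. Sec. 2 states the geometric hypotheses, Sec. 3 describes the deformation, and Sec. 4 defines F-locality. The scalar field is treated in Sec. 5 and the Dirac field in Sec. 6. Examples are given in Sec. 7. Appendices A and B prove the lemmas of Secs. 2 and 3. Appendix C states the standard results on the wave equation that we use, labelled (W1)–(W5).

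## 2 Spacetimes without Global Hyperbolicity

A spacetime $(M,g)$ is a connected, time-oriented, smooth Lorentzian manifold of signature $(+,-,\dots,-)$ and dimension $d\ge3$. We use the notation of causality theory as in [4, 15, 24], and we put $I(p,q)=I^+(p)\cap I^-(q)$. A set is called *bounded* if it is relatively compact in $M$. A sequence *escapes* if it eventually leaves every compact set. A spacetime is *causally simple* if it is causal and its causal relation is closed; it is then strongly causal. By a *static* spacetime we mean, as in [27], one that is of the form $\mathbb R\times\Sigma_0$ with a time-independent lapse and spatial metric and no shift.

If $S$ is an acausal spacelike hypersurface, its domain of dependence $D(S)=D^+(S)\cup D^-(S)$ is open and globally hyperbolic, with Cauchy surface $S$ [24, Lemma 14.43].

We consider two ways in which global hyperbolicity can fail. Both depend only on the conformal class of $g$.

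**(D)** There are bounded acausal spacelike hypersurfaces $S^-$ and $S^+$ such that $D^+(S^-)\cap D^-(S^+)$ is not bounded.

**(C)** The spacetime is strongly causal, and there is a future-directed timelike curve $c:[0,1]\to M$, from $p=c(0)$ to $q=c(1)$, with the following properties. The set $I(p,q)$ is not bounded, but for each $s<1$ there is $p_s\in I^-(p)$ such that $I(p_s,c(s))$ is bounded.

Condition (D) says that an unbounded region is determined by bounded data in both time directions. Condition (C) says that a growing double cone makes a first contact with the edge of spacetime. The following two lemmas are proved in Appendix A.

**Lemma 2.1.** *Suppose that (C) holds. Then there are compact sets $F,K$, open sets $O_-\subset F$ and $O_+\subset K$, and an escaping sequence $(x_n)$ with the following properties:*

*(a) $K\subset I^+(y)$ for every $y\in F$.*

*(b) Every compact subset of $O_+$ lies, together with $F$, in a causally convex, globally hyperbolic open set.*

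*(c) For each $n$ there are future-directed null geodesics from a point $y_n\in O_-$ to $x_n$, and from $x_n$ to a point $z_n\in O_+$.*

**Lemma 2.2.** *Let $(M,g)$ be causally simple, or static, or an open subset of Minkowski spacetime. If it is not globally hyperbolic, then it satisfies (C).*

## 3 A Conformal Deformation

Let $\mathcal X=C^\infty(M,\mathbb R)$ carry its usual Fréchet topology, and put $g_\omega=e^{2\omega}g$ for $\omega\in\mathcal X$. A property holds for *generic* $\omega$ if it holds outside a countable union of closed, nowhere dense subsets of $\mathcal X$. By Baire's theorem it then holds on a dense set.

We fix $m\ge0$ and write
$$L_\omega\varphi=\operatorname{div}_g\big(e^{(d-2)\omega}\nabla\varphi\big)+m^2e^{d\omega}\varphi=e^{d\omega}(\Box_{g_\omega}+m^2)\varphi .$$
All pairings $\langle\cdot,\cdot\rangle$ of scalar functions use the volume form of $g$, for which $L_\omega$ is symmetric.

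Fix $\omega_0\in\mathcal X$, a point $x_*$ and a spacelike hypersurface $\Sigma$ through $x_*$. In Gaussian coordinates based on $\Sigma=\{t=0\}$ we have
$$g_{\omega_0}=dt^2-\gamma_{ik}(t,x)\,dx^idx^k,\qquad j=(\det\gamma)^{1/2}.$$
We work in a small *box* $(-\delta,\delta)\times B$ centred at $x_*$, where $B$ is a coordinate ball. Whenever $x_*$ is regarded as a point of a globally hyperbolic open set $V$, the box is taken so small that causal curves of $V$ between two of its points stay in a compact part of the coordinate domain. In particular, $t$ increases along such curves.

Choose $a\in C_0^\infty(B)$ with $0\le a\le1$ and $a=1$ on a smaller ball $B_0$ around $x_*$. Choose $\chi\in C_0^\infty((0,1))$ which rises monotonically from $0$ to $1$, equals $1$ on an interval, and falls monotonically to $0$. For large $\lambda$ define
$$\varepsilon=e^{-3\lambda/4},\qquad \alpha_\lambda=e^{-\lambda a(x)\chi(t/\varepsilon)},\qquad \omega_\lambda=\omega_0+\frac{\log\alpha_\lambda}{d-2}.\tag{3.1}$$
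The support $Q_\lambda$ of $\omega_\lambda-\omega_0$ is a compact subset of $(0,\varepsilon)\times B$.

In the box, the equation $L_{\omega_\lambda}\varphi=0$ reads
$$\partial_t\varphi=\frac{\pi}{\alpha_\lambda j},\qquad \partial_t\pi=\partial_i\big(\alpha_\lambda j\gamma^{ik}\partial_k\varphi\big)-m^2\alpha_\lambda^{d/(d-2)}j\varphi .\tag{3.2}$$
We call $(\varphi,\pi)$ the Cauchy data. For two solutions, one of which has compact support in $x$, the quantity
$$\sigma_t(\varphi,\varphi')=\int_B(\varphi\pi'-\pi\varphi')\,dx$$
is independent of $t$. Finally, let
$$\mu_\lambda(x)=\int_0^\varepsilon\alpha_\lambda(t,x)^{-1}dt .$$
Then $0<\mu_\lambda\le e^{\lambda/4}$. On $B_0$ this function equals a constant $\bar\mu_\lambda\geq \mathrm{const}\cdot e^{\lambda/4}$, which tends to infinity.

**Lemma 3.1.** *Let $\varphi_0,\pi_0\in C_0^\infty(B)$, and let $(\varphi_\lambda,\pi_\lambda)$ solve (3.2) for $0\le t\le\varepsilon$ with these data at $t=0$. Then, as $\lambda\to\infty$,*
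$$\varphi_\lambda(\varepsilon)-\varphi_0-\mu_\lambda\frac{\pi_0}{j(0,\cdot)}\to0,\qquad \pi_\lambda(\varepsilon)-\pi_0\to0\qquad\text{in }C_0^\infty(B).$$

The proof is given in Appendix B.

## 4 F-Local Quantum Fields

For a globally hyperbolic open set $V$, let $G^+_{V,\omega}$ and $G^-_{V,\omega}$ be the retarded and advanced Green operators of $L_\omega$ on $V$. Put $E_{V,\omega}=G^-_{V,\omega}-G^+_{V,\omega}$ and $E_{V,\omega}(h,f)=\langle h,E_{V,\omega}f\rangle$. The kernel of $E_{V,\omega}$ is the usual commutator function of $\Box_{g_\omega}+m^2$ on $V$.

**Definition 4.1.** *A* commutator function *on $(M,g_\omega)$ is an antisymmetric distribution $\Delta$ on $M\times M$ which is annihilated by $L_\omega$ in each variable. It is called*

*(A)* F-local *if every point has a globally hyperbolic neighbourhood $U$ such that $\Delta=E_{U,\omega}$ on $U\times U$;*

*(B)* F-local modulo $C^\infty$ *if in (A) the difference $\Delta-E_{U,\omega}$ is only required to be smooth;*

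*(C′)* causal *if its support lies in the closure of the set of causally related pairs of points.*

A *retarded solution* with source $f\in C_0^\infty(M)$ is a distribution $u$ on $M$ with $L_\omega u=f$ and $\operatorname{supp}u\subset\overline{J^+(\operatorname{supp}f)}$.

*Comments and Remarks.*

(i) An F-local field algebra in the sense of [19, 11] is a $*$-algebra generated by smeared fields $\Phi(f)$. They satisfy the field equation, and $[\Phi(h),\Phi(f)]=iE_{U,\omega}(h,f)1$ for test functions in a suitable neighbourhood $U$ of each point. Suppose that such an algebra has a state whose two-point function is a distribution, as is assumed in [22]. Then the expectation value of $-i[\Phi(h),\Phi(f)]$ is an F-local commutator function. It is causal if fields at causal separation commute. The state need not be quasifree or Hadamard, and commutators need not be multiples of the unit.

(ii) Condition (B) is the weakened form of F-locality proposed in [20].

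(iii) No behaviour at singularities or at infinity is prescribed in these definitions. The non-existence statements below therefore cover all boundary conditions at once.

## 5 Non-Existence Theorems for the Scalar Field

**Theorem 5.1.** *Let $(M,g)$ satisfy (D). Then for generic $\omega$ there is no commutator function on $(M,g_\omega)$ which is F-local, or even F-local modulo $C^\infty$. In particular, no F-local field algebra over $(M,g_\omega)$ has a state with a distributional two-point function.*

**Theorem 5.2.** *Let $(M,g)$ satisfy (C). Then the following holds for generic $\omega$.*

*(I) There is $f\in C_0^\infty(M)$ for which no retarded solution exists.*

*(II) There is no causal, F-local commutator function on $(M,g_\omega)$.*

Combining Theorem 5.2 with Lemma 2.2 and (W1), we obtain a characterization of global hyperbolicity.

**Corollary 5.3.** *Let $(M,g)$ be causally simple, or static, or an open subset of Minkowski spacetime. Then the following are equivalent:*

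*(a) $(M,g)$ is globally hyperbolic.*

*(b) For every $\omega$, every test function is the source of a retarded solution.*

*(c) For every $\omega$, there is a causal, F-local commutator function on $(M,g_\omega)$.*

*Proof of Theorem 5.1.* Put $V^\pm=D(S^\pm)$. Let $O$ be a bounded open set containing the closures of $S^+$ and $S^-$, and let $Y=O\cup V^+\cup V^-$. By (D) there is an escaping sequence $x_n\in D^+(S^-)\cap D^-(S^+)$, which we take outside $\overline O$. For each $n$ choose a future-directed null geodesic starting at $x_n$. It meets $S^+$ at a point $p_n$. Passing to a subsequence, we have $p_n\to p\in O$. Let $U_1\supset U_2\supset\dots$ be a base of globally hyperbolic neighbourhoods of $p$, contained in $O$ and causally convex in $U_1$.

*Step 1: A countable family of closed sets.* For $k,N,N'\in\mathbb N$ put $r=N+d+3$. Let $\mathcal A(k,N,N')$ be the set of all $\omega$ for which there is a distribution $\Delta$ on $Y\times O$ with these properties:

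1. $L_\omega\Delta=0$ in the first variable.
2. $|\Delta(h,f)|\le N\|h\|_{C^N}\|f\|_{C^N}$ for all $h,f\in C_0^\infty(O)$.
3. On $U_k\times U_k$, the derivatives of $\Delta-E_{U_k,\omega}$ up to order $r$ are bounded by $N'$ in $L^\infty$.

The norms refer to an auxiliary Riemannian metric.

Suppose that $(M,g_\omega)$ has a commutator function which is F-local modulo $C^\infty$, and let $U$ be a corresponding neighbourhood of $p$. Choose a neighbourhood of $p$ in $U\cap U_1$ that is causally convex in $U$. For large $k$ it contains $\overline{U_k}$. Then $U_k$ is causally convex in $U$, so that $E_{U,\omega}$ restricts to $E_{U_k,\omega}$. As $O$ is bounded, $\omega$ lies in some $\mathcal A(k,N,N')$.

Each of these sets is closed. Indeed, let $\omega_i\to\omega$ with corresponding distributions $\Delta_i$. By properties 1 and 2 and by (W2), the $\Delta_i$ are bounded in $\mathcal D'(Y\times O)$. A subsequence converges, and the limit has properties 1–3 for $\omega$, by (W1).

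It remains to show that these sets have empty interior. We argue indirectly and suppose that $\omega_0$ is an interior point of $\mathcal A=\mathcal A(k,N,N')$. Then there is a compact set such that every $\omega$ agreeing with $\omega_0$ on it lies in $\mathcal A$. Fix $n$ so large that $x_*=x_n$ is outside this compact set and $p_n\in U_k$.

*Step 2: Choice of a source and of two light rays.* Let $\xi$ be a future-directed null covector at $p_n$ which is cotangent to the chosen null geodesic. Let $U'$ be the domain of dependence, in $U_k$, of a small ball of $S^+$ around $p_n$. On this ball choose a compactly supported distribution $w_0\in H^{r-1}\setminus H^r$ whose wavefront set is the single ray through $\xi|_{S^+}$. It is obtained from [16, Thm. 8.1.4] by applying an elliptic operator of suitable order and cutting off.

Let $w$ solve $L_{\omega_0}w=0$ on $U'$, with $w=w_0$ and vanishing normal derivative on the ball. Then $w\in H^{r-1}_{\rm loc}$. Put $f=-L_{\omega_0}(\vartheta w)$, where the smooth function $\vartheta$ rises from $0$ to $1$ between two Cauchy surfaces of $U'$. This function $f$ has compact support in $U'$ and lies in $H^{r-2}\subset C^N$. Moreover, $E_{U_k,\omega_0}f=w$ on $U'$. By (W5),
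$$\xi\in WF_r(w).\tag{5.1}$$

Let $\ell$ be the covector at $x_*$ on the bicharacteristic through $\xi$. Since $d\ge3$, there are null covectors $\ell'$ at $x_*$ arbitrarily close to $\ell$ and not proportional to it. The bicharacteristic through $\ell'$ passes over $S^+$ at a covector $\xi'$ close to $\xi$. Then $-\xi'|_{S^+}$ is close to $-\xi|_{S^+}$, so it is not in $WF(w_0)$. We fix $\ell'$ so close to $\ell$ that $\xi'$ lies over $U'$ and, by (W5),
$$-\xi'\notin WF_r(w).\tag{5.2}$$

The covector $\ell+\ell'$ is timelike. Let $\Sigma$ be a spacelike hypersurface through $x_*$ having it as conormal. Then
$$\ell|_\Sigma=-\ell'|_\Sigma .\tag{5.3}$$

*Step 3: The deformation.* Define $\omega_\lambda$ by (3.1) for this $\Sigma$. We take the closure of the box to lie in $V^+\cap V^-\cap I^+(S^-)\cap I^-(S^+)$, outside $\overline O$ and outside the compact set of Step 1. Then $\omega_\lambda\in\mathcal A$. Let $\Delta_\lambda$ be corresponding distributions.

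By properties 1 and 2 and by (W2), $\Delta_\lambda$ extends continuously to compactly supported $C^N$ functions in its second argument. So $u_\lambda=\Delta_\lambda(\cdot,f)$ is defined. It solves $L_{\omega_\lambda}u_\lambda=0$ on $Y$, and the family $(u_\lambda)$ is bounded in $\mathcal D'(O)$. By property 3, $u_\lambda-w$ is bounded in $W^{r,\infty}(U')$.

The distribution $L_{\omega_0}u_\lambda$ is supported in $Q_\lambda$. We define solutions of the undeformed equation on $V^+$ and $V^-$ by
$$u_\lambda^\pm=u_\lambda-G^\mp_{V^\pm,\omega_0}L_{\omega_0}u_\lambda .$$
Each $u_\lambda^\pm$ agrees with $u_\lambda$ outside $J^\mp(Q_\lambda)$, hence on a neighbourhood of $S^\pm$ that does not depend on $\lambda$. By (W2), the families $(u_\lambda^\pm)$ are bounded in $\mathcal D'(V^\pm)$. Along a sequence $\lambda\to\infty$ they converge to solutions $u^\pm$ of $L_{\omega_0}u^\pm=0$. Near $S^+\cap U'$ the difference $u^+-w$ is in $H^r_{\rm loc}$. Therefore (5.1) and (5.2) give
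$$\xi\in WF_r(u^+),\qquad-\xi'\notin WF_r(u^+).\tag{5.4}$$

Now let $b\in C_0^\infty(B_0)$, and let $\varphi_\lambda$ solve (3.2) with data $(0,\,jb/\bar\mu_\lambda)$ at $t=0$. These data tend to zero. By Lemma 3.1, the data at $t=\varepsilon$ tend to $(b,0)$. In the box we have $u_\lambda=u_\lambda^-$ near $t=0$ and $u_\lambda=u_\lambda^+$ near $t=\varepsilon$. Conservation of $\sigma_t(u_\lambda,\varphi_\lambda)$ thus yields
$$\sigma_\varepsilon(u_\lambda^+,\varphi_\lambda)=\sigma_0(u^-_\lambda,\varphi_\lambda).$$
By (W3), the right side tends to $0$ and the left side tends to $-\int_B b\,j\,\partial_tu^+|_{t=0}\,dx$. Since $b$ is arbitrary, the normal derivative of $u^+$ vanishes on $\Sigma$ near $x_*$.

*Step 4: The contradiction.* From $\xi\in WF_r(u^+)$ and (W4) we get $\ell\in WF_r(u^+)$. By Step 3, (5.3) and (W5), it follows that $-\ell'\in WF_r(u^+)$. Using (W4) again, we find $-\xi'\in WF_r(u^+)$. This contradicts (5.4). $\square$

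*Proof of Theorem 5.2.* We use the sets of Lemma 2.1. Let $\mathcal F$ be the Fréchet space of smooth functions supported in $F$. For $f\in\mathcal F$ and $h\in C_0^\infty(O_+)$ define
$$T_\omega(h,f)=\langle G^+_{W,\omega}f,h\rangle ,$$
where $W$ is a causally convex, globally hyperbolic open set containing $F\cup\operatorname{supp}h$. The intersection of two such sets is another one, so by (W1) the choice of $W$ does not matter. For fixed $h$, the number $T_\omega(h,f)$ is continuous in $(\omega,f)$. Hence the sets
$$\mathcal B_N=\big\{\omega:\ |T_\omega(h,f)|\le N\|h\|_{C^N}\|f\|_{C^N}\text{ for all }h\in C_0^\infty(O_+),\ f\in\mathcal F\big\}$$
are closed.

*Step 1: The sets $\mathcal B_N$ have empty interior.* Suppose that $\omega_0$ is an interior point of $\mathcal B_N$. As before, there is an $n$ such that all modifications of $\omega_0$ supported close to $x_*=x_n$ lie in $\mathcal B_N$. We may assume that $x_*\notin F\cup K$. Choose $W$ containing $F$ and a neighbourhood of $z_n$. By causal convexity, it contains both null geodesics of Lemma 2.1(c). Let $\Sigma$ be any spacelike hypersurface through $x_*$. We write $G^\pm$ and $E$ for the operators belonging to $(W,\omega_0)$.

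The distribution $Z(f)=(\partial_tEf)(x_*)$ is a solution on $W$. By Green's formula, its restriction to $\Sigma$ near $x_*$ is a non-zero multiple of the Dirac measure at $x_*$, and its normal derivative vanishes there. By (W5) and (W4), $Z$ is singular at $y_n$ and at $z_n$. In particular it does not vanish near either point.

We can therefore choose real test functions $f$ and $h$, supported in arbitrarily small neighbourhoods of $y_n$ and $z_n$, with $Z(f)\ne0\ne Z(h)$. Near $x_*$ we then have $G^-f=0$ and $G^+h=0$. So the functions $u=G^+f$ and $v=G^-h$ satisfy $\partial_tu\,\partial_tv\ne0$ at $x_*$. Take the box inside $W\setminus(F\cup K)$, and so small that this product does not vanish on it. Define $\omega_\lambda$ by (3.1).

The function $y=G^+_{W,\omega_\lambda}f-u$ is supported in $J^+(Q_\lambda)$, and $L_{\omega_0}y$ is supported in $Q_\lambda$. Hence $y=G^+L_{\omega_0}y$, and Green's formula on $[0,\varepsilon]\times B$ gives
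$$T_{\omega_\lambda}(h,f)-T_{\omega_0}(h,f)=\langle L_{\omega_0}y,v\rangle=\int_{t=\varepsilon}\big(v\,\partial_ty-y\,\partial_tv\big)\,j\,dx .\tag{5.5}$$

Let $\zeta\in C_0^\infty(B)$ be non-negative and equal to $1$ near $\operatorname{supp}a$. Multiply the Cauchy data of $u$ at $t=0$ by $\zeta$. By finite propagation speed, for large $\lambda$ and $0\le t\le\varepsilon$ the function $y$ is the difference between the deformed and the undeformed solution with these data. Lemma 3.1 gives
$$y(\varepsilon)=\mu_\lambda\,\zeta\,\partial_tu(0)+o(1),\qquad \partial_ty(\varepsilon)=o(1).$$
Since $\varepsilon\mu_\lambda\to0$ uniformly, (5.5) equals
$$-\int_{t=0}\mu_\lambda\,\zeta\,\partial_tu\,\partial_tv\;j\,dx+o(1).$$
The integrand has a fixed sign, and $\mu_\lambda\to\infty$ on $B_0$. Thus $|T_{\omega_\lambda}(h,f)|\to\infty$, contrary to $\omega_\lambda\in\mathcal B_N$.

We now show that (I) and (II) hold for every $\omega\notin\bigcup_N\mathcal B_N$.

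*Step 2: Proof of (I).* Suppose that each $f\in\mathcal F$ has a retarded solution $u_f$. For $W$ as above, causal convexity shows that $u_f|_W$ is supported in the causal future of $\operatorname{supp}f$ in $W$, which is closed in $W$. By (W1), $T_\omega(h,f)=\langle u_f,h\rangle$. The distribution $u_f$ has finite order on $K$. Hence $\mathcal F$ is the union of the closed, convex, symmetric sets
$$\big\{f:\ |T_\omega(h,f)|\le N\|h\|_{C^N}\text{ for all }h\in C_0^\infty(O_+)\big\}.$$
By Baire's theorem one of them is a neighbourhood of zero. So $\omega$ lies in some $\mathcal B_N$, a contradiction.

*Step 3: Proof of (II).* Suppose that $\Delta$ is a causal, F-local commutator function. Let $W$ be as above, with an acausal Cauchy surface $S$.

By strong causality, each point of $W$ has arbitrarily small neighbourhoods which are causally convex in $M$. F-locality and (W1) then show that $\Delta-E_{W,\omega}$ vanishes near the diagonal of $W\times W$. It also vanishes near each pair of distinct points of $S$, because $W$ is causally convex and its causal relation is closed. So it vanishes near $S\times S$. Applying (W2) in both variables, we get $\Delta=E_{W,\omega}$ on $W\times W$.

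By Lemma 2.1(a), $G^-_{W,\omega}f$ vanishes on $K\cap W$ for $f\in\mathcal F$. Thus $T_\omega(h,f)=-\Delta(h,f)$. Since $\Delta$ has finite order on $K\times F$, again $\omega$ lies in some $\mathcal B_N$. $\square$

*Comments and Remarks.*

(iv) Both proofs change $\omega_0$ only near one of the points $x_n$. They therefore apply equally in the closed subspace of those $\omega\in\mathcal X$ which vanish outside a prescribed open neighbourhood of $\{x_n:n\in\mathbb N\}$.

(v) The set $F$ can be taken inside an arbitrarily small neighbourhood of a fixed point, see Appendix A. In the static case, the local retarded solution for the source $f$ of (I) then has smooth, compactly supported Cauchy data on a slightly later slice $t=\mathrm{const}$. A global solution with these data, obeying the causality requirement of [17, Assumption 1], could be joined to the local one to give a retarded solution. Hence there is no such solution, even among distributions.

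(vi) The conformal factors in these theorems are not subject to any bound near the edge of spacetime, nor to Einstein's equations. The theorems do not decide the question for an individually given metric. We also do not know whether Theorem 5.2 extends to all strongly causal spacetimes which are not globally hyperbolic.

## 6 The Dirac Field

Let $(M,g)$ have a spin structure. The spinor bundle carries a parallel, indefinite Hermitian form $\langle\cdot,\cdot\rangle$. Clifford multiplication is symmetric for this form, and $\langle\psi,v\cdot\psi\rangle>0$ for $\psi\neq0$ and future-directed timelike $v$. The operator $\mathsf D=\gamma^a\nabla_a+im$ is formally skew-adjoint. The current $J^a_\psi=\langle\psi,\gamma^a\psi\rangle$ is future-directed causal or zero, and
$$\operatorname{div}J_\psi=2\operatorname{Re}\langle\psi,\mathsf D\psi\rangle .\tag{6.1}$$
On a globally hyperbolic set $U$, the usual anticommutator function [8] can be written in terms of the retarded Green operator $S^+_U$ as
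$$\Lambda_U(h,f)=\int\langle h,S_U^+f\rangle+\int\langle S_U^+h,f\rangle .$$

**Theorem 6.1.** *Let $(M,g)$ be strongly causal. Then there is a positive semi-definite Hermitian form $\Lambda$ on test spinors with the following properties:*

*(a) $\Lambda$ is a distribution, and $\Lambda(h,\mathsf Df)=0$ for all $h,f$.*

*(b) $\Lambda$ restricts to $\Lambda_U$ on every bounded, causally convex, globally hyperbolic open set $U$.*

*(c) The support of $\Lambda$ lies in the closure of the set of causally related pairs.*

Consequently, the CAR algebra over $\Lambda$ is an F-local $C^*$-algebra in which fields at causal separation anticommute. Its field operators have norm $\Lambda(f,f)^{1/2}$, so all its states have distributional $n$-point functions.

*Proof.* Let $\beta$ be Clifford multiplication by a future-directed unit timelike vector field. Then $\beta^2=1$, and $(h,f)=\int\langle h,\beta f\rangle$ is a positive scalar product. Choose real $\zeta_k\in C_0^\infty(M)$ such that on each compact set $\zeta_k=1$ for large $k$. Put
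$$A_k=\zeta_k\,\beta\mathsf D\,\zeta_k .$$
This is a skew-symmetric first order operator with compactly supported coefficients. Its closure is therefore skew-adjoint, and the unitary group $e^{-\tau A_k}$ maps test spinors to test spinors [6].

We first show that this group propagates only to the future for $\tau\ge0$. Let $f$ be a test spinor, $\psi=e^{-\tau A_k}f$ and $\Pi=M\setminus\overline{I^+(\operatorname{supp}f)}$. Then $\Pi$ is an open past set. Its boundary is an achronal Lipschitz hypersurface [15, Prop. 6.3.1], through which a future-directed causal current has non-negative outward flux. By (6.1),
$$\frac{d}{d\tau}\int_\Pi\langle\psi,\beta\psi\rangle=-\int_\Pi\operatorname{div}J_{\zeta_k\psi}\le0 .$$
Hence $\psi=0$ on $\Pi$ for all $\tau\geq0$.

Now define
$$R_k=(A_k+1/k)^{-1}=\int_0^\infty e^{-\tau/k}e^{-\tau A_k}\,d\tau,\qquad S_k=R_k\beta .$$
By what we have just shown,
$$\operatorname{supp}S_kf\subset\overline{I^+(\operatorname{supp}f)}.\tag{6.2}$$
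Since $R_k+R_k^*=(2/k)R_k^*R_k$, the form
$$\Lambda_k(h,f)=\int\langle h,S_kf\rangle+\int\langle S_kh,f\rangle=\frac2k\,(S_kh,S_kf)\tag{6.3}$$
is positive semi-definite.

Let $U$ be as in (b), let $f$ be supported in $U$, and let $k$ be so large that $\zeta_k=1$ on $U$. Then $(\mathsf D+\beta/k)S_kf=f$ on $U$. By (6.2) and causal convexity, $S_kf|_U$ is the retarded solution of this equation on $U$. It converges to $S^+_Uf$ as $k\to\infty$. Thus $\Lambda_k\to\Lambda_U$ on test spinors supported in $U$.

By strong causality, such sets $U$ cover $M$. A partition of unity and the Cauchy-Schwarz inequality show that $\Lambda_k(h,f)$ is bounded in $k$ for all $h,f$. Let $\Lambda$ be the limit along a free ultrafilter on $\mathbb N$. It is positive semi-definite and satisfies (b). The same partition of unity bounds $\Lambda(f,f)^{1/2}$ by a continuous seminorm, so $\Lambda$ is a distribution. Property (c) follows from (6.2).

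It remains to check the field equation. By (6.3), $\|S_kh\|=O(k^{1/2})$ for every test spinor $h$. For large $k$ we have
$$S_k\mathsf Df=R_kA_kf=f-k^{-1}S_k\beta f,$$
which is bounded in norm. Hence $\Lambda_k(h,\mathsf Df)=O(k^{-1/2})$, and (a) follows. $\square$

The form $\Lambda$ need not be unique, and we make no claim about the existence of Hadamard states.

## 7 Examples

*1. Punctured spacetimes.* Let $M$ be Minkowski spacetime with the origin removed, and put $S^\pm=\{t=\pm1,\ |x|<2\}$. The points $(0,x)$ with $0<|x|<1$ lie in $D^+(S^-)\cap D^-(S^+)$, so (D) holds. By Theorem 5.1 and Remark (iv), there is a conformally flat, stably causal metric on $M$ which admits no F-local commutator function. It can be chosen flat outside a sequence of disjoint small balls converging to the origin. Condition (D) holds in the same way for any globally hyperbolic spacetime $M'$ from which a point has been removed.

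This example also shows that the regularity assumption in Remark (i) cannot be dropped. Given $\omega$, choose $\omega_i\in C^\infty(M')$ which agree with $\omega$ on any given compact subset of $M$ for large $i$. Choose a linear functional $\mathrm{LIM}$ on the space of all real sequences which gives the eventual value of eventually constant sequences. Then $\mathrm{LIM}\,E_{M',\omega_i}(h,f)$ is an antisymmetric bilinear form which satisfies the field equation and agrees locally with the usual commutator. So an F-local algebra always exists here. What fails for generic $\omega$ is the existence of a state with a distributional two-point function.

*2. Topology change.* Let $\tau$ be a Morse function on a compact cobordism, with range $[-2,2]$ and with the boundary at $\tau=\pm2$. Suppose that $0$ is its only critical value and that at least one critical point is a saddle. Remove the boundary and the critical points, and let $g$ be any Lorentzian metric for which $d\tau$ is future-directed timelike.

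The levels $S^\pm=\{\tau=\pm1\}$ are compact and acausal. An inextendible causal curve through a point of $\{\tau=0\}$ meets both of them, because $\tau$ changes at a rate bounded below along causal curves in each compact slab $\delta\le|\tau|\le1$. The level $\{\tau=0\}$ is not bounded in $M$, so (D) holds. Theorem 5.1 therefore applies for every index of the saddle and every prescription at the critical points. This may be compared with the infinite energy production found by Anderson and DeWitt [1] on the flat two-dimensional trousers.

*3. Black hole evaporation.* Consider the usual Penrose diagram of a completely evaporating spherical black hole [14, 18]. Let $S^-$ and $S^+$ be sufficiently large balls in spherically symmetric slices before the collapse and after the evaporation. One reads off from the diagram that $D^+(S^-)\cap D^-(S^+)$ contains exterior points which approach the endpoint of evaporation along a spacelike slice. So (D) holds. For a generic metric with this causal structure in the given conformal class, Janssen's algebras have no states with distributional two-point functions. The Dirac field can be quantized for all these metrics by Theorem 6.1.

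*4. Timelike singularities and boundaries.* The universal cover of anti-de Sitter spacetime and the Schwarzschild spacetime of negative mass are static and not globally hyperbolic. Wald's prescription gives a causal dynamics on both. By Theorem 5.2, there is none after a generic conformal change.

## Appendix A

*Proof of Lemma 2.1.* For $s<1$ the set $W_s=I(p_s,c(s))$ is open, bounded and causally convex. For $y,z\in W_s$, the closure of $J^+(y)\cap J^-(z)$ is a compact subset of $W_s$. Since strong causality holds, $W_s$ is globally hyperbolic [4, Lemma 4.29].

Choose an escaping sequence $x_n\in I(p,q)$ off the curve $c$. Each $x_n$ lies in some $W_s$, where the causal relation is closed. So the numbers
$$r_n=\max\{r:\ c(r)\in J^-(x_n)\},\qquad r_n'=\min\{r:\ c(r)\in J^+(x_n)\}$$
exist, and $0<r_n<r_n'<1$. The points $y_n=c(r_n)$ and $z_n=c(r'_n)$ are causally but not chronologically related to $x_n$. Hence they are joined to $x_n$ by null geodesics.

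We have $r_n'\to1$, since otherwise a subsequence of $(x_n)$ would lie in a single $W_s$. Passing to a subsequence, $r_n\to r$. Here $r<1$, since otherwise strong causality at $q$ would give $x_n\to q$.

Fix $s_0\in(r,1)$. Let $K_-\subset I^-(c(s_0))$ be a compact neighbourhood of $c(r)$, which may be arbitrarily small. Let $K\subset I^+(c(s_0))$ be a compact neighbourhood of $q$. Put
$$F=K_-\cap\overline{I^+(p)},\qquad O_-=\operatorname{int}K_-\cap I^+(p),\qquad O_+=\operatorname{int}K\cap I^-(q).$$
Then (a) holds, and (c) holds after finitely many $n$ are discarded. A compact subset of $O_+$ lies in $I^-(c(s))$ for $s$ close to $1$, and $\overline{I^+(p)}\subset I^+(p_s)$. So (b) holds with the sets $W_s$. $\square$

*Proof of Lemma 2.2.* Let $M$ first be causally simple. We claim that if $z\in I^+(y)$ and $I(y,z)$ is bounded, then $I(y',z')$ is bounded for some $y'\in I^-(y)$ and $z'\in I^+(z)$.

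Suppose not. Then there are timelike curves from points $y_k\to y$ to points $z_k\to z$ which leave larger and larger compact sets. By the limit curve theorem, they accumulate at a past-inextendible causal curve ending at $z$. It lies in $J^+(y)$, because the causal relation is closed. Those of its points which lie in $I^+(y)$ belong to the compact set $\overline{I(y,z)}$. By strong causality, the curve eventually leaves this set for good [15, Prop. 6.4.7]. So it has a past-inextendible piece $\eta$ contained in $J^+(y)\setminus I^+(y)$.

A causal curve from $y$ to a point of $\eta$, continued along $\eta$, must be an unbroken null geodesic. Hence $\eta$ is a past-inextendible null geodesic which passes through $y$. Its points before $y$ lie in $J^+(y)$, and this violates causality. The claim is proved.

As $M$ is not globally hyperbolic, there is a timelike curve $c$ with $I(c(0),c(1))$ unbounded. The set $I(c(0),c(s))$ is bounded for small $s$, by strong causality. By the claim, there is a first $s$ for which it is unbounded. Ending $c$ there and using the claim once more, we obtain (C).

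Next let $M=\mathbb R\times\Sigma_0$ be static, so that $g$ is conformal to $dt^2-\gamma$. If $M$ is not globally hyperbolic, then $\gamma$ is incomplete. Fix $z\in\Sigma_0$ and let $\rho$ be the supremum of the radii of relatively compact balls around $z$. By the Hopf-Rinow theorem, $0<\rho<\infty$. The open ball of radius $\rho$ is not relatively compact, since otherwise a slightly larger one would be. Then (C) holds with $c(s)=(2\rho s,z)$ and $p_s=(-\rho(1-s),z)$.

Finally let $M$ be open in Minkowski spacetime. If for each timelike curve in $M$ the closed Minkowski double cone spanned by its endpoints were contained in $M$, then $M$ would be globally hyperbolic. So there is a timelike curve $c$ in $M$ and a first $s$ for which the closed double cone spanned by $c(0)$ and $c(s)$ meets the complement of $M$. Ending $c$ at this $s$ gives (C). $\square$

## Appendix B

*Proof of Lemma 3.1.* We drop the index $\lambda$ from $\varphi$, $\pi$ and $\alpha$. The light cones do not depend on $\lambda$. So for large $\lambda$ and $0\le t\le\varepsilon$, the supports of $\varphi(t)$ and $\pi(t)$ stay in a fixed compact subset of $B$. Let $\|\cdot\|_s$ be the norm of $H^s(B)$, and put
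$$X_s=\sup_{0\le t\le\varepsilon}\|\varphi(t)\|_s .$$
The constants $C$ and $k$ below may depend on $s$ and on the data, but not on $\lambda$. For each real $\theta$, every $x$-derivative of $\alpha^\theta$ is bounded by $C\lambda^k\alpha^\theta$.

We begin with a rough bound. Equation (3.2) has the form
$$\partial_t^2\varphi-\gamma^{il}\partial_i\partial_l\varphi=\lambda\varepsilon^{-1}\chi'(t/\varepsilon)\,a\,\partial_t\varphi+R\varphi .$$
Here $R$ is a first order differential operator whose coefficients have all their $x$-derivatives bounded by $C\lambda^k$.

By the Leibniz rule there is $\kappa=\kappa(s)>0$ such that multiplication by $a$ has norm at most $2$ with respect to the norm $\big(\sum_{|\nu|\le s}\kappa^{2|\nu|}\|\partial_x^\nu\,\cdot\,\|_0^2\big)^{1/2}$. Define
$$\mathcal E(t)=\sum_{|\nu|\le s}\kappa^{2|\nu|}\int\Big(|\partial_t\partial_x^\nu\varphi|^2+\gamma^{il}\,\partial_i\partial_x^\nu\bar\varphi\;\partial_l\partial_x^\nu\varphi+|\partial_x^\nu\varphi|^2\Big)dx .$$
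Differentiating and integrating by parts, we find
$$\mathcal E'\le\big(C\lambda^k+4\lambda\varepsilon^{-1}|\chi'(t/\varepsilon)|\big)\,\mathcal E .$$
Now $\int|\chi'|=2$ and $\varepsilon\lambda^k\to0$, and $\mathcal E(0)$ does not depend on $\lambda$. Gronwall's inequality gives
$$X_s\le Ce^{4\lambda}.\tag{B.1}$$
The point is that the exponent is the same for all $s$.

We improve this bound by integrating (3.2). Since $e^{-\lambda}\le\alpha\le1$,
$$\|\pi(t)-\pi_0\|_s\le C\lambda^k\varepsilon X_{s+2},\qquad \|\varphi(t)-\varphi_0\|_s\le C\lambda^k\varepsilon e^{\lambda}\sup_{t'}\|\pi(t')\|_s .\tag{B.2}$$
With $\varepsilon=e^{-3\lambda/4}$ this yields
$$X_s\le C\lambda^k\big(e^{\lambda/4}+e^{-\lambda/2}X_{s+2}\big).$$
Apply this inequality eight times, and use (B.1) for $X_{s+16}$. The result is $X_s\le C\lambda^ke^{\lambda/4}$ for every $s$. By (B.2),
$$\|\pi(t)-\pi_0\|_s\le C\lambda^ke^{-\lambda/2},$$
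which is the second assertion. Finally,
$$\varphi(\varepsilon)-\varphi_0-\mu_\lambda\frac{\pi_0}{j(0,\cdot)}=\int_0^\varepsilon\alpha^{-1}\Big(\frac{\pi(t)}{j(t,\cdot)}-\frac{\pi_0}{j(0,\cdot)}\Big)dt .$$
The $H^s$ norm of the right side is at most $C\lambda^ke^{\lambda/4}(e^{-\lambda/2}+\varepsilon)$, which tends to zero. $\square$

## Appendix C

We state here the standard results used above. Throughout, $V$ is globally hyperbolic. For (W1)–(W3) see [3, Ch. 3], [5] and [16, Ch. 23].

**(W1)** The Green operators $G^\pm_{V,\omega}$ exist, are transposes of each other, and extend to compactly supported distributions. A distribution $u$ with $L_\omega u=f$, supported in $J^\pm(C)$ for a compact set $C\supset\operatorname{supp} f$, equals $G^\pm_{V,\omega}f$. The Green operators restrict to those of any causally convex open subset. By the energy estimates, $G^\pm_{V,\omega}f\in C^\infty(V)$ depends continuously on $\omega$ and on test functions $f$ supported in a fixed compact set. The same holds for the Dirac operator and its dependence on zeroth order terms.

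**(W2)** Let $S$ be a smooth spacelike acausal Cauchy surface of $V$. Every $h\in C_0^\infty(V)$ can be written as $h=L_\omega v+h'$, with $v\in C_0^\infty(V)$ and with $h'$ a test function supported in any prescribed neighbourhood of $J(\operatorname{supp}h)\cap S$. For $h$ supported in a fixed compact set, $h'$ can be chosen to depend continuously on $(\omega,h)$. Consequently, if $\omega_i$ converges and solutions $u_i$ of $L_{\omega_i}u_i=0$ are bounded as distributions on a neighbourhood of $S$, then they are bounded in $\mathcal D'(V)$.

**(W3)** Distributional solutions have Cauchy data on spacelike hypersurfaces, and Green's formula holds for their pairing with smooth solutions of spatially compact support. If solutions $u_i$ of a fixed equation converge to $u$ in $\mathcal D'$ and $t_i\to0$, then the data of $u_i$ at time $t_i$ converge in $\mathcal D'$ to the data of $u$ at time $0$.

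Let $WF_r(u)$ be the set of non-zero covectors at which $u$ is not microlocally in $H^r$.

**(W4)** If $L_\omega u=0$, then $WF_r(u)$ consists of null covectors and is invariant under the bicharacteristic flow [16, Thm. 26.1.4].

**(W5)** Let $L_\omega u=0$ near a point $x$ of a spacelike hypersurface $\Sigma$, and suppose that the normal derivative of $u$ on $\Sigma$ vanishes near $x$. Then a null covector $\ell\neq0$ at $x$ belongs to $WF_r(u)$ if and only if $\ell|_\Sigma$ belongs to $WF_r(u|_\Sigma)$. This follows from the half-wave representation of the solution [9, Sec. 5.1], [16, Sec. 23.2]: modulo smooth functions, $u$ is the sum of two elliptic Fourier integral operators applied to $u|_\Sigma$, one for each half of the light cone, and both have order zero at fixed time.

## References

[1] A. Anderson, B. DeWitt, Does the topology of space fluctuate?, Found. Phys. 16 (1986) 91.

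[2] V. Bacot, M. Labousse, A. Eddi, M. Fink, E. Fort, Time reversal and holography with spacetime transformations, Nature Phys. 12 (2016) 972.

[3] C. Bär, N. Ginoux, F. Pfäffle, *Wave Equations on Lorentzian Manifolds and Quantization*, EMS, 2007.

[4] J. K. Beem, P. E. Ehrlich, K. L. Easley, *Global Lorentzian Geometry*, 2nd ed., Dekker, 1996.

[5] C. Bär, Green-hyperbolic operators on globally hyperbolic spacetimes, Commun. Math. Phys. 333 (2015) 1585.

[6] P. R. Chernoff, Essential self-adjointness of powers of generators of hyperbolic equations, J. Funct. Anal. 12 (1973) 401.

[7] J. Dimock, Algebras of local observables on a manifold, Commun. Math. Phys. 77 (1980) 219.

[8] J. Dimock, Dirac quantum fields on a manifold, Trans. Amer. Math. Soc. 269 (1982) 133.

[9] J. J. Duistermaat, *Fourier Integral Operators*, Birkhäuser, 1996.

[10] C. J. Fewster, Bisolutions to the Klein-Gordon equation and quantum field theory on 2-dimensional cylinder spacetimes, arXiv:gr-qc/9804012.

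[11] C. J. Fewster, A. Higuchi, Quantum field theory on certain non-globally hyperbolic spacetimes, Class. Quantum Grav. 13 (1996) 51.

[12] S. A. Fulling, F. J. Narcowich, R. M. Wald, Singularity structure of the two-point function in quantum field theory in curved spacetime, II, Ann. Phys. 136 (1981) 243.

[13] N. Große, S. Murro, The well-posedness of the Cauchy problem for the Dirac operator on globally hyperbolic manifolds with timelike boundary, arXiv:1806.06544.

[14] S. W. Hawking, Particle creation by black holes, Commun. Math. Phys. 43 (1975) 199.

[15] S. W. Hawking, G. F. R. Ellis, *The Large Scale Structure of Space-Time*, Cambridge University Press, 1973.

[16] L. Hörmander, *The Analysis of Linear Partial Differential Operators*, Vols. I–IV, Springer, 1983–85.

[17] A. Ishibashi, R. M. Wald, Dynamics in non-globally-hyperbolic static spacetimes II, Class. Quantum Grav. 20 (2003) 3815.

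[18] D. W. Janssen, Quantum fields on semi-globally hyperbolic space-times, Commun. Math. Phys. 391 (2022) 669.

[19] B. S. Kay, The principle of locality and quantum field theory on (non globally hyperbolic) curved spacetimes, Rev. Math. Phys., Special Issue (1992) 167.

[20] B. S. Kay, Quantum fields in curved spacetime: non global hyperbolicity and locality, arXiv:gr-qc/9704075.

[21] B. S. Kay, Quantum field theory in curved spacetime (2nd edition), arXiv:2308.14517.

[22] B. S. Kay, M. J. Radzikowski, R. M. Wald, Quantum field theory on spacetimes with a compactly generated Cauchy horizon, Commun. Math. Phys. 183 (1997) 533.

[23] J. Luk, S.-J. Oh, Proof of linear instability of the Reissner-Nordström Cauchy horizon under scalar perturbations, Duke Math. J. 166 (2017) 437.

[24] B. O'Neill, *Semi-Riemannian Geometry*, Academic Press, 1983.

[25] I. Seggev, Dynamics in stationary, non-globally hyperbolic spacetimes, Class. Quantum Grav. 21 (2004) 2651.

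[26] R. Verch, A spin-statistics theorem for quantum fields on curved spacetime manifolds in a generally covariant framework, Commun. Math. Phys. 223 (2001) 261.

[27] R. M. Wald, Dynamics in nonglobally hyperbolic, static space-times, J. Math. Phys. 21 (1980) 2802.
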